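\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MCA}{\mathcal{A}}
\newcommand{\MBZ}{\mathbb{Z}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\lcm}{lcm}


\begin{document}

\title[The diameter of pair digraphs]{A tight asymptotic bound on the diameter of pair digraphs of permutation automata with short inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonze, Gusev, Gerencs\'er, Jungers and Volkov conjectured that the pair digraph of an $n$-state permutation automaton has diameter at most $n^2/4+o(n^2)$. We prove this bound, over alphabets of arbitrary size, whenever the inverse of each letter is a word of bounded length. This covers all alphabets closed under inversion and all alphabets whose letters have bounded order. Three involutions attain the bound. In particular, the largest diameter of a connected Schreier graph of a permutation group of degree $n$ acting on two-element subsets is $(1/4+o(1))n^2$.
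\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutation automata and their pair digraphs}

A \emph{permutation automaton} $\MCA=(Q,\Sigma)$ consists of a finite set $Q$ of \emph{states} and a set $\Sigma\subseteq\Sym(Q)$ of \emph{letters}. We put $n=|Q|$ and assume $n\ge3$. Words act on the right, and $x.w$ denotes the image of a state or a set $x$ under $w$.

A \emph{pair} is a two-element subset of $Q$. The \emph{pair digraph} of $\MCA$ has the pairs as vertices, and an arc from $e$ to $e.a$ for each pair $e$ and each letter $a$. We consider only automata whose pair digraph is strongly connected. This means that $\Sigma$ generates a $2$-homogeneous group, and such a group is transitive on $Q$. Write $\pd(\MCA)$ for the diameter of the pair digraph.

This parameter lies between two well-known problems. Pair digraphs are a basic tool for bounding the lengths of reset words, the subject of the \v{C}ern\'y Conjecture (see \cite{ACS17}). They also bound from below the diameters of permutation groups, the subject of Babai's Conjecture \cite{BS92}.

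Counting vertices gives $\pd(\MCA)<\binom n2$. Gonze, Gusev, Gerencs\'er, Jungers and Volkov \cite[Section 3]{GGGJV19} constructed, for odd $n$, automata with $\pd(\MCA)=n^2/4+o(n^2)$, and they proposed that this is the worst case.

\begin{conjecture}[Gonze--Gusev--Gerencs\'er--Jungers--Volkov]\label{conj}
Every $n$-state permutation automaton $\MCA$ with a strongly connected pair digraph satisfies $\pd(\MCA)\le n^2/4+o(n^2)$.
\end{conjecture}

We know of no earlier upper bound with a leading coefficient below $1/2$, even when $\Sigma$ is closed under inversion. The coefficient $1/4$ occurs in Lewin's bound on the exponent of a primitive doubly stochastic matrix \cite{Lew74}. There, however, different walks choose their steps independently, whereas the two states of a pair must read the same word.

\subsection{Automata with short inverses and our contribution}

Let $\kappa$ be a positive integer. We call $\MCA$ \emph{$\kappa$-invertible} if the inverse of every letter is the action of a word of length at most $\kappa$. An alphabet closed under inversion gives a $1$-invertible automaton. Letters of order at most $\kappa+1$ give a $\kappa$-invertible one.

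\begin{theorem}\label{thm:main}
For every $\kappa\ge1$ and $\varepsilon>0$ there is an integer $n_0$ with the following property. If $\MCA$ is a $\kappa$-invertible permutation automaton with $n\ge n_0$ states and a strongly connected pair digraph, then $\pd(\MCA)\le(1/4+\varepsilon)n^2$.
\end{theorem}

The number of letters is unrestricted. The coefficient is optimal already for $\kappa=1$.

\begin{theorem}\label{thm:lower}
For every $n\ge7$ there are three involutions generating $\Sym(n)$ whose pair digraph has diameter at least $n^2/4-n/2-4$.
\end{theorem}

Adjoining inverses to a generating set turns its pair digraph into the usual undirected Schreier graph. So the undirected form of the problem is settled in full.

\begin{corollary}\label{cor}
Over all $2$-homogeneous groups of degree $n$ and all their generating sets, the largest diameter of the Schreier graph on two-element subsets is $(1/4+o(1))n^2$.
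\end{corollary}

We do not prove Conjecture~\ref{conj} when $\kappa$ grows with $n$.

\subsection{Approach and layout}

Sort the pairs into levels by their distance from a fixed pair. If there are more than $(1/4+\varepsilon)n^2$ levels, then an average level has fewer than two pairs.

In Section~\ref{sec:growth} we turn this into a bound on the number of pairs of nearby levels that contain a given state. In Section~\ref{sec:limit} we show that a limit of counterexamples acts, up to bounded ambiguity, like the infinite cyclic group or the infinite dihedral group. In Section~\ref{sec:switch} we use this structure to send the two states of a pair around two different cycles. That produces too many pairs of nearby levels and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} concludes.

\section{Growth of graphs}\label{sec:growth}

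Fix $\kappa$ and $\varepsilon$. In this section $\MCA$ is $\kappa$-invertible and $D:=\pd(\MCA)>(1/4+\varepsilon)n^2$.

Choose a pair $e_0$ from which some pair is at distance $D$. The \emph{level} $\ell(e)$ of a pair $e$ is the distance from $e_0$ to $e$. All the levels $0,\dots,D$ occur. Every letter $a$ satisfies
\begin{equation}\label{eq:lip}
-\kappa\le\ell(e.a)-\ell(e)\le1 .
\end{equation}

For $t\in\MBZ$, let $E_t$ be the set of pairs of level at most $t$, viewed as a graph on $Q$. Growing sequences of this kind go back to Rystsov \cite{Rys00}; see also \cite{GGGJV19,Zhu24}. Let $W(t,r)$ be the number of pairs $e$ with $|\ell(e)-t|\le r$.

Put $\theta:=(1+4\varepsilon)^{-1/2}<1$. Each pair is counted by $W(t,r)$ for at most $2r+1$ values of $t$, so
\begin{equation}\label{eq:avg}
\frac1{D+1}\sum_{t=0}^DW(t,r)\le2\theta^2(2r+1).
\end{equation}

The next lemma transports degrees from one state to another. Wang and Dong \cite[Lemma 2.2]{WD26} use a similar argument for graphs of mergeable pairs, and attribute it to Hong.

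\begin{lemma}\label{lem:degree}
Let $z\in Q$, $0\le t\le D$ and $r\ge0$.
\begin{enumerate}
\item At most $2W(t,r+n)/n$ pairs $e$ containing $z$ satisfy $|\ell(e)-t|\le r$.
\item Some pair $e$ containing $z$ satisfies $|\ell(e)-t|\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\deg_j$ for the degree in $E_j$. Any state $x$ is sent to any state $y$ by a word of length less than $n$. This word acts injectively on pairs, so $\deg_j(x)\le\deg_{j+n}(y)$. Averaging over $x$, or over $y$, gives
\[
2|E_{j-n}|/n\le\deg_j(z)\le2|E_{j+n}|/n .
\]
Hence $\deg_{t+r}(z)-\deg_{t-r-1}(z)\le2W(t,r+n)/n$, which is (1). Also
\[
\deg_{t+n}(z)-\deg_{t-n-1}(z)\ge2(|E_t|-|E_{t-1}|)/n>0,
\]
which is (2).
\end{proof}

Call a pair $e$ \emph{tame} if every state lies in at most $56$ pairs $f$ with $|\ell(f)-\ell(e)|\le n$.

\begin{lemma}\label{lem:tame}
Every state lies in at least $n/24$ tame pairs.
\end{lemma}

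\begin{proof}
By \eqref{eq:avg}, at least $(D+1)/2\ge n^2/8$ levels $t$ satisfy $W(t,3n)\le28n$. For each such $t$, Lemma~\ref{lem:degree}(2) gives a pair $e$ that contains the given state and has $|\ell(e)-t|\le n$. This pair is tame by Lemma~\ref{lem:degree}(1) with $r=2n$. Each pair arises from at most $3n$ values of $t$.
\end{proof}

We also need a version with a sharp constant. Fix an integer $R\ge26\kappa$ such that
\begin{equation}\label{eq:R}
8(R-25\kappa)-4>8\theta(R+2),
\end{equation}
and put
\[
m:=\lfloor8\theta(R+2)\rfloor+1,\qquad\beta:=(1-\theta)/4 .
\]
A pair $f$ is \emph{close} to $e$ if $|\ell(f)-\ell(e)|\le Rn$. A pair $e$ is \emph{lean} if every state lies in fewer than $m$ pairs close to $e$.

\begin{lemma}\label{lem:lean}
There are at least $\beta n^2$ lean pairs.
\end{lemma}

\begin{proof}
Let $r=(R+1)n$. By \eqref{eq:avg}, at least $(1-\theta)(D+1)\ge\beta n^2$ levels $t$ satisfy $W(t,r)\le2\theta(2r+1)$. Since $4\theta(2r+1)/n\le8\theta(R+2)$, Lemma~\ref{lem:degree}(1) shows that every pair of such a level is lean.
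\end{proof}

\section{The limit group}\label{sec:limit}

Suppose that Theorem~\ref{thm:main} fails for $\kappa$ and $\varepsilon$. Then there is a sequence of automata as in Section~\ref{sec:growth} whose numbers of states tend to infinity. Take its ultraproduct along a nonprincipal ultrafilter (see \cite{Gol98}).

In Sections~\ref{sec:limit} and~\ref{sec:switch}, the symbols $Q,\Sigma,n,\ell$ refer to this ultraproduct. Thus $n$ is an infinite nonstandard integer, and the results of Section~\ref{sec:growth} remain valid by \L o\'s's theorem. We use the following conventions.
\begin{itemize}
\item A set is \emph{internal} if it is an ultraproduct of sets. The \emph{density} of an internal set $U\subseteq Q$ is the standard part of $|U|/n$.
\item Levels, exponents, cycle lengths and word lengths may be nonstandard integers. The word \emph{finite} and the symbol $O(1)$ refer to ordinary integers.
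\item We use countable saturation: a decreasing sequence of nonempty internal sets has a common element.
\end{itemize}

Let $F$ be the set of permutations of $Q$ given by words of finite length. It is a group, because the automata are $\kappa$-invertible. By \eqref{eq:lip}, each element of $F$ changes levels by a finite amount. Write $F_x$ for the stabilizer of a state $x$.

\begin{lemma}\label{lem:inv}
Let $H$ be a subgroup of finite index in $F$.
\begin{enumerate}
\item The only internal $H$-invariant subsets of $Q$ are $\emptyset$ and $Q$.
\item A nonempty internal $H$-invariant set of pairs has at least $\binom n2/[F:H]$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
By \L o\'s's theorem, a nonempty internal set of pairs that is invariant under all letters contains every pair. For (2), apply this to the union of the $F$-translates of the given set.

For (1), suppose that there is another such subset. Its finitely many translates generate a finite partition of $Q$ into at least two internal parts, and $F$ permutes these parts. The pairs lying inside a part form a nonempty proper invariant set of pairs, a contradiction.
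\end{proof}

\begin{lemma}\label{lem:comm}
There is a finite $C$ such that $[F_x:F_x\cap F_y]\le C$ for all $x,y\in Q$.
\end{lemma}

\begin{proof}
Join two distinct states $x,y$ if both orbits $y.F_x$ and $x.F_y$ have at most $56$ elements. The resulting graph $\Gamma$ is $F$-invariant. It contains every tame pair, because $F$ changes levels by finite amounts.

The graph of tame pairs is internal and has minimum degree at least $n/24$. So it has at most $24$ components, each internal and of diameter at most $72$. The components of $\Gamma$ are unions of these, and $F$ permutes them. By Lemma~\ref{lem:inv}(1), $\Gamma$ is connected. Its diameter is therefore at most $24\cdot73$. It remains to apply
\[
[F_x:F_x\cap F_z]\le[F_x:F_x\cap F_y]\,[F_y:F_y\cap F_z]
\]
along a path in $\Gamma$.
\end{proof}

We need two results from group theory.

\begin{theorem}[Schlichting \cite{Sch80}; Bergman--Lenstra \cite{BL89}]\label{thm:BL}
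Let $H$ be a subgroup of a group $G$. If the indices $[H:H\cap f^{-1}Hf]$, $f\in G$, have a finite upper bound, then $G$ has a normal subgroup $L$ such that $H\cap L$ has finite index in both $H$ and $L$.
\end{theorem}

\begin{theorem}[Justin \cite{Jus71}; see also \cite{WvdD84}]\label{thm:linear}
An infinite finitely generated group whose balls of radius $r$ have $O(r)$ elements has an infinite cyclic subgroup of finite index.
\end{theorem}

It is standard that such a group maps, with finite kernel, onto $\MBZ$ or onto the infinite dihedral group $D_\infty$.

\begin{proposition}\label{prop:N}
The group $F$ has a normal subgroup $N$ such that
\begin{enumerate}
\item $F/N$ is isomorphic to $\MBZ$ or $D_\infty$;
\item the sizes of the $N$-orbits on $Q$ have a finite upper bound $C_1$;
\item every stabilizer $F_y$ has finite image in $F/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of some state. By Lemma~\ref{lem:comm}, Theorem~\ref{thm:BL} applies to $H$ and gives a normal subgroup $L$. Every $L$-orbit has at most $C[L:H\cap L]$ elements. The image of every $F_y$ in $F/L$ has at most $C_2:=C[H:H\cap L]$ elements.

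Let $r$ be finite. By \eqref{eq:avg}, some pair $e$ has $W(\ell(e),\kappa r)\le2(2\kappa r+1)$. By \eqref{eq:lip}, products of at most $r$ letters and inverses of letters send $e$ to at most this many pairs. The stabilizer of $e$ has at most $2C_2$ images in $F/L$. So these products have at most $4C_2(2\kappa r+1)$ images in $F/L$. Hence $F/L$ is finitely generated and has at most linear growth.

Since the letters act transitively, words of length at most $r$ send a given state to more than $r$ states. So the $F$-orbits are infinite, and therefore $F/L$ is infinite. By Theorem~\ref{thm:linear}, $F/L$ maps onto $\MBZ$ or $D_\infty$ with a finite kernel $N/L$. This $N$ has all three properties.
\end{proof}

We now fix a word $g$ of length at most $k$ whose image in $F/N$ has infinite order.
\begin{itemize}
\item If $F/N\cong\MBZ$, let $k=1$ and let $g$ be a letter with nontrivial image.
\item If $F/N\cong D_\infty$, let $k=2$. Either the image of some letter has infinite order, or two letters map to distinct reflections. Let $g$ be that letter or the product of those two. In this case we also fix a letter $a$ that maps to a reflection.
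\end{itemize}

\section{Switches}\label{sec:switch}

\subsection{Moving one state of a pair}

Let $\gamma>0$ be a real number. We call $(p,q)\in Q\times Q$ a \emph{$\gamma$-switch} if there is an internal set $B$ of density at most $\gamma$ such that, for every $y\notin B$, some element of $F_y$ sends $p$ to $q$. We call $B$ the \emph{exceptional set} of the switch. Then $(q,p)$ is a $\gamma$-switch with the same exceptional set. If $p\ne q$, then necessarily $p,q\in B$.

\begin{lemma}\label{lem:switch}
For every $\gamma>0$ there is a subgroup $N_\gamma$ of finite index in $N$ such that $(p,p.\nu)$ is a $\gamma$-switch for all $p\in Q$ and $\nu\in N_\gamma$.
\end{lemma}

\begin{proof}
For $y\in Q$, let $K_y$ be the kernel of the action of $N$ on $y.N$. It is normal in $N$ and has index at most $C_1!$. Fix a finite $b$ with $2^{\gamma b}>C_1!$.

Suppose that the lemma is false. Then we can successively choose, for $i=1,\dots,b$, a state $p_i$ and an element $\nu_i\in N\cap K_{p_1}\cap\dots\cap K_{p_{i-1}}$ such that $(p_i,p_i.\nu_i)$ is not a $\gamma$-switch.

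For finite $r$, let $B_{i,r}$ be the set of states $y$ such that no word of length at most $r$ fixes $y$ and sends $p_i$ to $p_i.\nu_i$. These sets are internal, decrease with $r$, and have density greater than $\gamma$. So for each $r$, some state lies in more than $\gamma b$ of them. By the pigeonhole principle and saturation, there are a state $y$ and a set $I$ of more than $\gamma b$ indices such that $y\in B_{i,r}$ for all $i\in I$ and all $r$.

For $i\in I$ we have $\nu_i\notin K_{p_i}K_y$, since otherwise an element of $K_y$ would send $p_i$ to $p_i.\nu_i$. Consider the subgroups
\[
L_i:=(N\cap K_{p_1}\cap\dots\cap K_{p_i})K_y,\qquad0\le i\le b .
\]
They form a descending chain between $N$ and $K_y$, and $\nu_i\in L_{i-1}\setminus L_i$ for each $i\in I$. Thus $[N:K_y]\ge2^{|I|}>C_1!$, a contradiction.
\end{proof}

The subgroup $\langle g,N_\gamma\rangle$ has finite index in $F$. So Lemma~\ref{lem:inv}(1) has the following consequence.
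\begin{itemize}
\item[$(*)$] If $U\ne Q$ is a nonempty union of finitely many cycles of $g$, then $p.\nu\notin U$ for some $p\in U$ and $\nu\in N_\gamma$.
\end{itemize}

A \emph{$\gamma$-walk} is a sequence of states in which each step is either a \emph{$g$-step} $u\mapsto u.g$ or a $\gamma$-switch. The number of switches must be finite.

\begin{lemma}\label{lem:walk}
Suppose that a $\gamma$-walk from $x$ to $z$ has $T$ $g$-steps and $j$ switches. Then, for all $y$ outside an internal set of density at most $j\gamma$, a word of length at most $kT+O(1)$ sends $x$ to $z$ and $y$ to $y.g^T$.
\end{lemma}

\begin{proof}
Read $g$ for each $g$-step. Consider a switch with exceptional set $B$ that is preceded by $i$ $g$-steps. Unless $y\in B.g^{-i}$, it is realized by a finite word that fixes $y.g^i$.
\end{proof}

\subsection{A permutation with two cycles}

By Lemma~\ref{lem:lean}, we can fix a state $x$ such that $Y:=\{y:\{x,y\}\text{ is lean}\}$ has density at least $\beta$.

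\begin{lemma}\label{lem:finite}
The number $s$ of cycles of $g$ is finite.
\end{lemma}

\begin{proof}
Suppose not, and take $\gamma<\beta/m^2$. By $(*)$, there are $m$ distinct cycles of $g$ that include the cycle of $x$ and are joined into a tree by $\gamma$-switches. For each $j\le m$, the tree gives a $\gamma$-walk from $x$ to a state $x_j$ of the $j$-th cycle. This walk has $T_j\le n$ $g$-steps and fewer than $m$ switches.

Choose $y\in Y$ to which Lemma~\ref{lem:walk} applies for all $m$ walks. Apply the $j$-th word and then $g^{-T_j}$. This sends $\{x,y\}$ to $\{x_j.g^{-T_j},y\}$. By \eqref{eq:lip}, the level changes by at most $5\kappa n$. So $y$ lies in $m$ distinct pairs close to the lean pair $\{x,y\}$, a contradiction.
\end{proof}

Put $\eta:=\beta/(3sm)$. Note that $s$ and $\eta$ do not depend on $\gamma$.

\begin{lemma}\label{lem:two}
For every sufficiently small $\gamma>0$ there are transpositions $\tau_1,\dots,\tau_s$, each exchanging the two states of a $\gamma$-switch, such that $h:=g\tau_1\cdots\tau_s$ has the following properties.
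\begin{enumerate}
\item It has exactly two cycles $Z_1\ni p$ and $Z_2\ni q$, where $\tau_s=(p\ q)$.
\item Their lengths $c_1,c_2$ are at least $\eta n$.
\item $\lcm(c_1,c_2)>2Rn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by a transposition that meets two different cycles merges those cycles. So $(*)$ gives transpositions $\tau_1,\dots,\tau_{s-1}$, each of the form $(u\ \,u.\nu)$ with $\nu\in N_\gamma$, such that $h_0:=g\tau_1\cdots\tau_{s-1}$ is an $n$-cycle. Identify $Q$ with $\MBZ_n$ so that $h_0$ adds $1$.

Let $M:=\lceil2R/\eta^2\rceil$. We claim that some difference $p.\nu-p$, with $p\in Q$ and $\nu\in N_\gamma$, has order greater than $M$ in $\MBZ_n$. Suppose otherwise. Then $N_\gamma$ and $\tau_1,\dots,\tau_{s-1}$ preserve each coset of the finite subgroup $A:=\{c\in\MBZ_n:M!\,c=0\}$. The set of pairs
\[
\bigl\{\{u,u+1+c\}:u\in\MBZ_n,\ c\in A\bigr\}
\]
is invariant under these permutations and under $h_0$, hence under $\langle g,N_\gamma\rangle$. It has at most $M!\,n$ elements, contrary to Lemma~\ref{lem:inv}(2).

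Choose $p$ and $\nu$ as in the claim, and put $q:=p.\nu$ and $\tau_s:=(p\ q)$. Then (1) holds, and $\gcd(c_1,c_2)=\gcd(q-p,n)<n/M$. So (3) will follow from (2).

Suppose that a cycle of $h$ has length $c<\eta n$. Start at $x$ and follow $h_0$ for $T<n$ steps to a state $z$ of this cycle. Then follow $h$ around the cycle $j$ times, where $0\le j<m$. A step of $h_0$ or $h$ is a $g$-step followed by at most $s$ switches, and switches are needed from at most $2s$ states. So we obtain $m$ $\gamma$-walks from $x$ to $z$. Each has at most $2n$ $g$-steps and at most $2s^2m$ switches.

The cycles of $g$ of length at most $m\eta n$ cover a set of density at most $\beta/3$. Take $\gamma\le\beta/(6s^2m^2)$. Then some $y\in Y$ lies on a longer cycle, and Lemma~\ref{lem:walk} applies to it for all $m$ walks. The pairs $\{z,y.g^{T+jc}\}$, $0\le j<m$, are distinct. Their levels differ from that of $\{x,y\}$ by at most $5\kappa n$. This contradicts the leanness of $\{x,y\}$.
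\end{proof}

\subsection{Counting close pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h$ from Lemma~\ref{lem:two}, with $\gamma$ small in terms of $s,R,\eta,\beta$. Let $S$ be the set of the at most $2s$ states moved by $\tau_1,\dots,\tau_s$. Let $B\supseteq S$ be the union of their exceptional sets, so that $|B|\le2s\gamma n$. Put $\Lambda:=(R-25\kappa)/k$ and
\[
\Omega:=\{q.h^{jc_1}:|j|\le\Lambda n/c_1\}\cup\{p.h^{jc_2}:|j|\le\Lambda n/c_2\}.
\]
By Lemma~\ref{lem:two}, this set is finite and the listed elements are distinct. Since $c_1+c_2=n$,
\begin{equation}\label{eq:omega}
|\Omega|\ge2\Lambda n\Bigl(\frac1{c_1}+\frac1{c_2}\Bigr)-2\ge8\Lambda-2 .
\end{equation}

\smallskip
\emph{Step 1: coincidences under the reflection are rare.}
If $k=1$, put $I:=\emptyset$. If $k=2$, write $p.a$ as $p.h^\alpha$ or $q.h^\alpha$ with $0\le\alpha<n$, and put
\[
I:=\{i:0\le i<c_2,\ \Omega.h^ia\cap\Omega.h^{i+\alpha}\ne\emptyset\}.
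\]
We claim that $|I|\le\gamma n$.

Fix $\omega,\omega'\in\Omega$ and a finite $r\ge1$. Suppose that $\omega.h^ia=\omega'.h^{i+\alpha}$, and put $y:=\omega.h^i$. The permutations $h$ and $g$ differ at finitely many states, and both cycles of $h$ have length at least $\eta n$. So, for all but finitely many $i$, they agree along the next $r$ steps from $y$ and from $y.a$.

For such an $i$, suppose that the same equation also holds for $i+j$, where $1\le j\le r$. Then $y.g^ja=y.ag^j$, so $g^jag^{-j}a^{-1}\in F_y$. This element has the same image in $D_\infty$ as $g^{2j}$, contrary to Proposition~\ref{prop:N}(3). Thus the equation has at most $n/r+O(1)$ solutions $i$. As $r$ is arbitrary and $\Omega$ is finite, the claim follows.

\smallskip
\emph{Step 2: choosing a lean pair.}
Call a pair \emph{blocked} if one of its states lies in $S$ and the other in $B$. On a pair that is not blocked, each $\tau_j$ moves at most one state and acts as some element of $F$.

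Call a pair $f$ \emph{bad} if one of the following holds:
\begin{itemize}
\item $f$ is blocked;
\item $f.g\tau_1\cdots\tau_j$ is blocked for some $0\le j<s$;
\item $f=\{p,q.h^i\}$ for some $i\in I$.
\end{itemize}
There are at most $4s^2\gamma n$ blocked pairs, and hence at most $9s^3\gamma n$ bad pairs.

A \emph{run} replaces a pair $f$ by $f.h^j$ with $|j|\le Rn$. A \emph{turn} replaces a pair $f$ containing $p$ or $q$ by $f.\tau_s$. Let $V(e)$ be the set of pairs obtained from $e$ by at most six runs, consecutive runs being separated by a turn. Then $f\in V(e)$ if and only if $e\in V(f)$.

A run from a given pair has at most $2Rn+1$ outcomes, and at most $2(2R/\eta+1)$ of them contain $p$ or $q$. Hence $|V(e)|\le Jn$ for a finite $J$ that depends only on $R$ and $\eta$. Take $\gamma$ so small that $9s^3\gamma J<\beta$. By Lemma~\ref{lem:lean}, there is a lean pair $e$ such that $V(e)$ contains no bad pair.

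All runs and turns below stay within $V(e)$. So each turn is realized by a finite word. A forward run of $j\ge0$ steps is realized by a word of length at most $kj+O(1)$, because only finitely many of its steps involve a switch.

If both states of $e$ lie on the same cycle of $h$, run forward until one of them reaches $p$ or $q$, and turn. Now there is one state on each cycle. Run forward until the state on $Z_1$ reaches $p$. We obtain a pair
\[
e'=\{p,q.h^i\},\qquad0\le i<c_2,\qquad i\notin I .
\]
By \eqref{eq:lip}, $|\ell(e')-\ell(e)|\le5\kappa n$.

\smallskip
\emph{Step 3: long runs can be reversed at full speed.}
We claim that
\begin{equation}\label{eq:run}
|\ell(e'.h^j)-\ell(e')|\le k|j|+13n\qquad\text{whenever }|j|\le(\Lambda+1)n .
\end{equation}
The two pairs have the form $\{u,v\}$ and $\{u,v\}.h^{-d}$, where $d=|j|$, $u\in Z_1$ and $v\in Z_2$. A forward run leads from the second to the first.

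For the opposite direction, choose multiples $d_1$ of $c_1$ and $d_2$ of $c_2$ in $[d+2n,d+3n)$. Starting from $\{u,v\}$, make $T:=d_1+d_2-d<d+6n$ forward steps of $h$, with four turns inserted as follows.
\begin{itemize}
\item When the first state first reaches $p$, turn. After $d_2$ more steps it is at $q$; turn again.
\item When the second state first reaches $q$, turn. After $d_1$ more steps it is at $p$; turn again.
\end{itemize}
All four turns occur before time $T$. The first state ends at $u.h^{T-d_2}=u.h^{-d}$, and the second ends at $v.h^{T-d_1}=v.h^{-d}$. A letter raises the level by at most $1$, so \eqref{eq:run} follows.

\smallskip
\emph{Step 4: too many close pairs.}
We obtain every pair $\{p,y\}$ with $y\in\Omega.h^i$ as follows.
\begin{itemize}
\item For $|j|\le\Lambda n/c_1$ we have $e'.h^{jc_1}=\{p,q.h^{jc_1+i}\}$.
\item For $|j|\le\Lambda n/c_2$ we have $e'.h^{-jc_2-i}=\{p.h^{-jc_2-i},q\}$. A turn, followed by a forward run of fewer than $n$ steps, gives $\{p,p.h^{jc_2+i}\}$.
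\end{itemize}

If $k=2$, we continue from each pair $\{p,y\}$ in two ways. The letter $a$ gives $\{p.a,y.a\}$. At most one turn, followed by a forward run of $\alpha$ steps, gives $\{p.a,y.h^\alpha\}$. Since $i\notin I$, these are $2|\Omega|$ distinct pairs containing $p.a$.

In both cases we have found $k|\Omega|$ pairs with a common state. By \eqref{eq:lip} and \eqref{eq:run}, their levels differ from $\ell(e)$ by at most
\[
5\kappa n+\bigl(k(\Lambda+1)+13\bigr)n+4\kappa n+O(1)\le(k\Lambda+25\kappa)n=Rn .
\]
So all of them are close to $e$. By \eqref{eq:omega} and \eqref{eq:R},
\[
k|\Omega|\ge8(R-25\kappa)-4\ge m .
\]
This contradicts the leanness of $e$.
\end{proof}

\section{Three involutions}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=n_1+n_2$ with $n_1>n_2\ge2$ coprime and $n_1-n_2\le4$. The difference can be taken to be $1$, $2$ or $4$, according as $n$ is odd, $n\equiv0$ or $n\equiv2\pmod4$. Choose integers $s_1,s_2$ with
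\[
\frac{s_1}{n_1}-\frac{s_2}{n_2}=\lambda:=\frac1{n_1n_2}.
\]
Let $Q$ be the disjoint union of $\MBZ_{n_1}$ and $\MBZ_{n_2}$. For $x\in\MBZ_{n_i}$, put $x.a:=-x$ and $x.b:=s_i-x$. Let $t$ be the transposition of the two zeros.

The word $ab$ acts as a full cycle on each part, and the two cycle lengths are coprime. So the conjugates of $t$ include all transpositions between the two parts. Hence $a,b,t$ generate $\Sym(Q)$.

Define $\varphi:Q\to\mathbb R/\MBZ$ by
\[
\varphi(x):=\begin{cases}x/n_1-\lambda/8&\text{if }x\in\MBZ_{n_1},\\ x/n_2+\lambda/8&\text{if }x\in\MBZ_{n_2},\end{cases}
\]
and put $\sigma:=s_1/n_1-\lambda/2$. For every $x\in Q$, the points $\varphi(x.a)$, $\varphi(x.b)$ and $\varphi(x.t)$ lie within $\lambda/4$ of $-\varphi(x)$, $\sigma-\varphi(x)$ and $\varphi(x)$, respectively. Thus each letter agrees with an isometry of the circle up to an error of $\lambda/4$. It changes the distance between the $\varphi$-images of two states by at most $\lambda/2$.

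This distance is $\lambda/4$ for the two zeros. It is at least $1/2-1/(2n_1)$ for a suitable pair in $\MBZ_{n_1}$. A word sending the first pair to the second therefore has length at least $n_1n_2-n_2-1/2$. The length is an integer, and $n_1n_2-n_2\ge n^2/4-n/2-4$.
\end{proof}

\begin{remark}
Add a fourth letter that sends one zero to the other and fixes all remaining states. The transition monoid becomes the full transformation monoid, and each letter still agrees with an isometry up to $\lambda/4$. If $w$ maps all states to one state, then $\varphi(\MBZ_{n_1})$ lies within $|w|\lambda/4$ of a single point. Hence
\[
|w|\ge2n_2(n_1-1)\ge n^2/2-n-8 .
\]
So four letters asymptotically match the reset threshold $n(n-1)/2$ obtained for this monoid in \cite{GGGJV19} with an alphabet that grows with $n$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For every fixed $\kappa$, the largest diameter of a strongly connected pair digraph of a $\kappa$-invertible $n$-state automaton is $(1/4+o(1))n^2$. This proves Conjecture~\ref{conj} for undirected pair graphs and for letters of bounded order.

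Two questions remain. The first is the directed conjecture with no bound on $\kappa$, where the words of finite length in the ultraproduct need not form a group. The second is the size of the error term, for which our compactness argument gives no estimate.

\end{document}
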